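# Hardy Spaces on Lie Groups of Polynomial Growth: Vanishing Moments and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a sub-Laplacian on a non-compact connected Lie group $G$ with polynomial growth of order $Q_G$. For every $0<p\le 1$, we prove that the Hardy space defined by the heat maximal function of $L$ has an atomic decomposition with finitely many vanishing moments. The moments are taken against functions of polynomial growth annihilated by a power of $L$. They are necessary, and they classify the spaces with a given horizontal structure. The Hardy space is independent of the sub-Laplacian, and is preserved by the Riesz transforms, if and only if $p>Q_G/(Q_G+1)$ or $G$ is compact-by-nilpotent. In all other cases there is a continuum of distinct Hardy spaces. Any two with the same horizontal structure are nevertheless isomorphic through a convolution operator.

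*Math Subject Classification 2020:* 42B30, 22E30, 35B27.

## 1. Introduction

The real Hardy spaces $H^p(\mathbb R^n)$, $0<p\le1$, go back to Stein and Weiss [SW]. Fefferman and Stein [FS] showed that they can be defined by the heat maximal function. Coifman [Co] and Latter [La] then proved that their elements are sums of atoms orthogonal to the polynomials of degree at most $n(1/p-1)$. This second description tells which test functions lie in $H^p$, and it shows that $H^p$ does not depend on the Laplacian used to define it. Folland and Stein [FoS] extended the whole theory to homogeneous groups. The theory of Coifman and Weiss [CW] applies to every doubling measure, but its only cancellation condition is the vanishing of the mean, which confines it to $p$ close to $1$.

The connected Lie groups on which Haar measure is doubling are those of polynomial growth. Calzi and Rizzo [CR] recently studied Goldberg's local Hardy spaces [Go] on these groups, endowed with a filtration. They obtained an atomic decomposition when the group is nilpotent or $p$ is close to $1$. They name two obstacles to a theory for small $p$: the behaviour of the space at infinity, and the lack of a natural vanishing moment condition. Local spaces avoid the first obstacle. Here we deal with both, for the global spaces
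$$H^p_L(G)=\Big\{f\in\mathscr S'(G):\ \sup_{t>0}|e^{-tL}f|\in L^p(G)\Big\}$$
associated with a sub-Laplacian $L$.

The best available description of these spaces comes from the general theory of Hardy spaces associated with operators. Dekel, Kerkyacharian, Kyriazis and Petrushev [DKKP] and Song and Yan [SY] decompose their elements into atoms of the form $L^Mb$, with $b$ supported in a ball. Such atoms satisfy infinitely many linear conditions, all depending on $L$. This description does not say which test functions belong to $H^p_L$, whether $H^p_L$ depends on $L$, or which convolution operators preserve it. We answer these questions for every $p\in(0,1]$ and every non-compact connected Lie group of polynomial growth.

Let $k=\lfloor Q_G(1/p-1)\rfloor$. Let $\mathcal P_k(L)$ be the space of functions which grow at most like $|x|^k$ and are annihilated by a power of $L$. It is finite-dimensional and left-invariant. Our first main result, Theorem 4.4, is that $H^p_L$ is the atomic space obtained by requiring orthogonality to $\mathcal P_k(L)$, together with the local moment conditions of [CR] on small balls. No condition can be dropped at infinity: a Schwartz function lies in $H^p_L$ if and only if it is orthogonal to $\mathcal P_k(L)$ (Theorem 4.5).

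Our second main result is a classification. Two sub-Laplacians with the same horizontal space have the same $H^p$ if and only if they have the same $\mathcal P_k$ (Corollary 5.2). This leads to a sharp dichotomy (Theorem 5.5). If $p>Q_G/(Q_G+1)$, or if $G$ has a compact normal subgroup with nilpotent quotient, the Folland–Stein picture persists. In every other case, $H^p_L$ depends on $L$ even among elliptic Laplacians, it is not stable under convolution on the right with test functions, and the first-order Riesz transforms do not preserve it. This contrasts with the inhomogeneous Triebel–Lizorkin spaces of [Ca], which do not depend on the operator. For $Q_G/(Q_G+2)<p\le Q_G/(Q_G+1)$, the distinct Hardy spaces of Laplacians are parametrized by an explicit affine space (Theorem 5.4).

Our third main result restores a form of uniqueness. Any two of these spaces with the same horizontal space are mapped onto each other by a convolution operator which is invertible on every $L^q$ and differs from the identity by a Schwartz kernel (Theorem 5.3).

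The large-scale analysis behind these results is due to Alexopoulos [A1, A2]; see also [DER]. In particular, the expansion of caloric functions in Theorem 3.4 and the Liouville theorem which follows from it are, in essence, contained in [A2]. We prove them in the form we need, by the compactness method of Avellaneda and Lin [AL] and a harmonic normalization in the spirit of [KS]. Compact-by-nilpotent groups also occur in the theorem of ter Elst, Robinson and Sikora [ERS] on the $L^2$ boundedness of second-order Riesz transforms. We consider only sub-Laplacians, and not the higher-order operators allowed in [CR].

The paper is organized as follows. Section 2 collects the preliminaries. In Section 3 we study the spaces $\mathcal P_k(L)$. Section 4 contains the atomic decomposition, and Section 5 the classification. The proof of Theorem 3.4 is postponed to Section 6.

## 2. Preliminaries

### 2.1. Sub-Laplacians and heat kernels

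Throughout, $G$ is a non-compact connected Lie group of polynomial growth, $\mathfrak g$ is its Lie algebra of left-invariant vector fields, and $\beta$ is a Haar measure, which is bi-invariant. We write $\langle f,g\rangle=\int fg\,d\beta$, and $f\perp\mathcal F$ if $\langle f,P\rangle=0$ for every $P\in\mathcal F$. Convolution is given by $(f*g)(x)=\int f(z)g(z^{-1}x)\,d\beta(z)$.

A *sub-Laplacian* is an operator $L=-\sum_jX_j^2$, where $X_1,\dots,X_m$ generate $\mathfrak g$. The span of the $X_j$ is its *horizontal space*. If this is $\mathfrak g$, we call $L$ a *Laplacian*. We denote by $X_I$ a product of $|I|$ of the $X_j$.

Let $|x|$ be the Carnot–Carathéodory modulus, $d(x,y)=|y^{-1}x|$, and $V(r)=\beta(B(e,r))$. There are positive integers $Q_*$ and $Q_G$ such that $V(r)\asymp r^{Q_*}$ for $r\le1$ and $V(r)\asymp r^{Q_G}$ for $r\ge1$. The functions $1+|x|$ attached to two sub-Laplacians are comparable. So are the moduli themselves if the horizontal spaces agree.

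The Schwartz space $\mathscr S(G)$ consists of the smooth $f$ for which all the functions $(1+|x|)^AX_If$ are bounded. It is a convolution algebra, stable under inversion.

We use the following facts from [VSC, S1, S2]. One has $e^{-tL}f=f*h_t$, where $h_t\in\mathscr S(G)$ is positive and symmetric, with integral $1$. Put
$$\gamma_t(x)=V(\sqrt t)^{-1}e^{-c|x|^2/t},$$
where $c>0$ may decrease from one occurrence to the next. Then
$$|L^ih_t|+\sqrt t\,|X_jL^ih_t|\le C_it^{-i}\gamma_t\quad(t>0),\qquad |X_Ih_t|\le C_It^{-|I|/2}\gamma_t\quad(0<t\le1).\tag{2.1}$$
Let $\mathcal C_R=(-R^2,R^2)\times B(e,R)$, and call $u$ *caloric* if $(\partial_t+L)u=0$. By the parabolic Harnack inequality, there are $C,\eta>0$ such that every caloric $u$ on $\mathcal C_R$ with $|u|\le1$ satisfies
$$|u(t,x)-u(t',x')|\le C\Big(\frac{|t-t'|^{1/2}+d(x,x')}{R}\Big)^\eta\quad\text{on }\mathcal C_{R/2}.\tag{2.2}$$

### 2.2. Hardy spaces

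For $f\in\mathscr S'(G)$ let $\mathcal M_Lf=\sup_{t>0}|e^{-tL}f|$, and put $\|f\|_{H^p_L}=\|\mathcal M_Lf\|_p$. The operator $\mathcal M_L$ is bounded on $L^2$. If $f_i\to f$ in $\mathscr S'(G)$, then $\mathcal M_Lf\le\liminf\mathcal M_Lf_i$. In particular, $\|\sum f_i\|_{H^p_L}^p\le\sum\|f_i\|^p_{H^p_L}$ for every series converging in $\mathscr S'(G)$.

An *$(L,M)$-atom* on $B(x,r)$ is a function $a=L^Mb$, where $b$ lies in the domain of $L^M$ and, for $0\le j\le M$, the function $L^jb$ is supported in $B(x,r)$ and bounded by $r^{2(M-j)}V(r)^{-1/p}$.

**Theorem 2.1** ([DKKP]; see also [SY]). *Take $p\in(0,1]$ and a sufficiently large integer $M$. Every $f\in H^p_L$ can be written as $\sum\lambda_ia_i$ in $\mathscr S'(G)$, where the $a_i$ are $(L,M)$-atoms and $\sum|\lambda_i|^p\le C\|f\|^p_{H^p_L}$.*

The test functions of [DKKP] are defined through the powers of $L$. They coincide with ours by the local subelliptic estimates. The integer $M$ is tied there to a doubling exponent, which may be increased at will.

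### 2.3. Small scales

Filter $\mathfrak g$ by the length of the commutators of the horizontal space, fix an adapted basis, and let $\delta^*_s$ be the corresponding dilations of $\mathfrak g$. Let $\mathbf U$ be a connected open neighbourhood of $e$ on which $\log$ is an analytic chart. Fix $r_0\in(0,1/2)$ with $\overline B(e,2r_0)\subset\mathbf U$. As in [CR], let $\mathcal E_\ell$ be the space of functions $P\circ\log$ on $\mathbf U$, where $P$ is a polynomial of weighted degree $<\ell$.

Put $\Phi_s=\exp\circ\,\delta_s^*$. As $s\to0$, the fields $s\,\Phi_s^*X_j$ converge in $C^\infty_{\rm loc}$ to generators of a stratified Lie algebra, and the balls $B(e,s)$ are comparable to the images under $\Phi_s$ of the unit box; see [NSW, ER].

**Lemma 2.2.** *(1) For every $\ell$ there are $\ell'$ and $C$ with the following property. If $r\le r_0$, $r\le s\le1$ and $\varphi\in C^\infty(G)$, then some $P\in\mathcal E_\ell$ satisfies*
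$$\sup_{B(e,r)}|\varphi-P|\le C(r/s)^\ell\max_{|I|\le\ell'}\ s^{|I|}\sup_{B(e,s)}|X_I\varphi|.$$

*(2) If $\mathcal F$ is a finite-dimensional space of real analytic functions on $\mathbf U$, then*
$$s^{|I|}\sup_{B(e,s)}|X_IP|\le C_I\Big(\frac1{V(s)}\int_{B(e,s)}|P|^2\,d\beta\Big)^{1/2}\qquad(P\in\mathcal F,\ 0<s\le2r_0).$$

*Proof.* (1) If $r/s$ is bounded below, take $P=0$. Otherwise, for a small fixed $c$, the maximum on the right controls the $C^\ell$ norm of $\varphi\circ\Phi_{cs}$ on the unit box. Let $P\circ\Phi_{cs}$ be the Taylor polynomial of this function of weighted degree $<\ell$.

(2) Choose a basis $(P_i)$ of $\mathcal F$ whose lowest weighted homogeneous parts at $e$, of degrees $m_i$, are linearly independent. Then the functions $s^{-m_i}P_i\circ\Phi_s$ converge in $C^\infty_{\rm loc}$ to linearly independent polynomials. This proves the estimate for small $s$. For the remaining $s$, it follows from analyticity and finite-dimensionality. ∎

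### 2.4. Large scales

We call $G$ *compact-by-nilpotent* if it has a compact normal subgroup with nilpotent quotient.

**Lemma 2.3.** *There are a simply connected nilpotent Lie group $N$, a compact group $K\subset\operatorname{Aut}(N)$, and a continuous homomorphism*
$$\rho=(\nu,\sigma):G\to N\rtimes K$$
*such that $\sigma(G)$ is dense in $K$ and the action $x\cdot y=\nu(x)\,\sigma(x)(y)$ of $G$ on $N$ is proper and transitive. One can take $K$ trivial if and only if $G$ is compact-by-nilpotent.*

*Proof.* Let $G_0$ be the maximal compact normal subgroup of $G$. By Losert's theorem [Lo], $G/G_0$ embeds as a closed cocompact subgroup in such a semidirect product. Replace $K$ by the closure of $\sigma(G)$. The action on $N$ is proper and cocompact.

By Abels' slice theorem [Ab], $N\cong G\times_HS\cong\mathbb R^n\times S$, where $H$ is a maximal compact subgroup of $G$ and $S$ is an $H$-manifold. Cocompactness makes $S$ a closed manifold. Since $S$ is contractible, it is a point, so the action is transitive.

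If $K$ is trivial, then $\nu$ is a homomorphism onto $N$ with compact kernel. Conversely, if $G$ is compact-by-nilpotent, take $N=G/G_0$. ∎

Identify $N$ with its Lie algebra $\mathfrak n$. Let $(\mathfrak n^i)$ be the lower central series, and choose $K$-invariant complements $\mathfrak n^i=\mathfrak v_i\oplus\mathfrak n^{i+1}$. Let $\delta_R$ be multiplication by $R^i$ on $\mathfrak v_i$, and let $\|\cdot\|$ be a $K$-invariant homogeneous norm.

The orbit map $\nu$ is a quasi-isometry. Hence, by [Gu], $Q_G=\sum_i i\dim\mathfrak v_i$ and
$$1+d(x,x')\asymp1+\|\nu(x)^{-1}\nu(x')\|.\tag{2.3}$$
Moreover, $\nu_*\beta$ is a multiple of Lebesgue measure, since both are invariant under a transitive action.

The product $\delta_{1/R}(\delta_Ry\cdot\delta_Ry')$ is a polynomial in $y$, $y'$ and $1/R$. Its limit as $R\to\infty$ is the product of a stratified group $\overline N$.

Let $\mathrm{Pol}_k$ be the space of polynomials on $N$ of weighted degree $\le k$. Let $U^j$ be the span of the products $Y_1\cdots Y_i$ of left-invariant fields with $Y_a\in\mathfrak n^{w_a}$ and $\sum w_a\ge j$. An element of $U^j$ maps $\mathrm{Pol}_k$ into $\mathrm{Pol}_{k-j}$. For $\varphi\in C_c^\infty(N)$, it maps $\varphi\circ\delta_{1/R}$ to a function which is $O(R^{-j})$ as $R\to\infty$.

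## 3. Polynomials associated with a sub-Laplacian: definition and properties

**Definition 3.1.** For $k\in\mathbb N$, let $\mathcal P_k(L)$ be the space of $u\in C^\infty(G)$ such that $|u(x)|\le C(1+|x|)^k$ and $L^iu=0$ for some $C$ and $i$. Put $\mathcal P_k(L)=\{0\}$ for $k<0$.

These spaces are invariant under left translations. We now describe them.

### 3.1. The harmonic base point

Write $d\rho(X_j)=(y_j,\xi_j)$. Through $\rho$, the field $X_j$ acts on functions of $(y,\tau)\in N\rtimes K$ as $\xi_j+\tau y_j$. Here $\xi_j$ is a left-invariant field on $K$, and $\tau y_j\in\mathfrak n$ acts as a left-invariant field on $N$.

The group $G$ acts transitively, by affine isometries, on $\mathfrak a=N/[N,N]\cong\mathfrak v_1$. For $v\in\mathfrak a$ put $F_v(x)=x\cdot v$. Let $\bar y_j\in\mathfrak a$ be the class of $y_j$, and let $\mathfrak a^K$ be the space of $K$-fixed vectors.

**Lemma 3.2.** *The $v\in\mathfrak a$ such that $LF_v=0$ form a coset $v_L\in\mathfrak a/\mathfrak a^K$. For every $v$, one has $X_jF_v(x)=\sigma(x)(\bar y_j+\xi_jv)$, and these vectors span $\mathfrak a$ as $x$ and $j$ vary.*

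*Proof.* The formula follows by differentiation, and it gives
$$LF_v(x)=-\sigma(x)\sum_j\xi_j(\bar y_j+\xi_jv).$$
The $\xi_j$ are skew-symmetric on $\mathfrak a$. So $LF_v=0$ exactly when $v$ minimizes $\sum_j|\bar y_j+\xi_jv|^2$. The minimizers form a coset of $\bigcap_j\ker\xi_j=\mathfrak a^K$.

A linear form $\lambda$ vanishing on all the $X_jF_v(x)$ makes $\lambda\circ F_v$ constant. Since $F_v$ is onto, $\lambda=0$. ∎

After conjugating $\rho$ by an element of $N$, we may assume that $0\in v_L$. We do so in the rest of this section and in Section 6. It means that $z=\sum_j\xi_jy_j$ lies in $\mathfrak n^2$.

### 3.2. Construction of the polynomials

Let $\mathcal T$ be the algebra of representative functions on $K$, and let $L_K=-\sum\xi_j^2$. This operator is self-adjoint on each finite-dimensional right-invariant subspace of $\mathcal T$. Its kernel consists of the constants, because $\sigma(G)$ is dense. Hence it is invertible on the elements of $\mathcal T$ with mean zero.

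For $f\in C^\infty(N)$ we have $Lf=Zf$, where
$$Z(\tau)=-\sum_j(\tau y_j)^2-\tau z\ \in\mathcal T\otimes U^2.$$
The function $\tau\mapsto\tau\xi_jy_j$ is the $\xi_j$-derivative of $\tau\mapsto\tau y_j$, so it has mean zero. Thus the mean of $Z$ is
$$H=-\sum_j\int_K(\tau y_j)^2\,d\tau.$$
Choose $W\in\mathcal T\otimes U^2$ with $L_KW=H-Z$. Each term of $L-L_K$ contains a derivative along $N$. Therefore
$$L(f+Wf)=Hf+Ef\qquad\text{for some }E\in\mathcal T\otimes U^3\text{ independent of }f.\tag{3.1}$$
The leading part of $H$ is the operator $\overline H=-\sum_j\int_K(\tau\bar y_j)^2\,d\tau$ on $\overline N$. By Lemma 3.2, it is a homogeneous sub-Laplacian with horizontal space $\mathfrak v_1$.

Put $\mathcal R_k=\mathcal T\otimes\mathrm{Pol}_k$. This space of functions on $N\rtimes K$ is invariant under left and right translations, and it is a union of finite-dimensional right-invariant subspaces. On $\mathcal R_k/\mathcal R_{k-1}$, right translations act only on the factor $\mathcal T$. Hence $L$ acts on this quotient as $L_K$.

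Let $\Pi_L$ be the projection of $\bigcup_k\mathcal R_k$ onto the generalized kernel of $L$, along the other generalized eigenspaces. On each finite-dimensional invariant subspace it is a polynomial in $L$. Consequently,
$$\Pi_L\text{ preserves }\mathcal R_k\text{ and acts on }\mathcal R_k/\mathcal R_{k-1}\text{ as the mean over }K.\tag{3.2}$$
Define $\widetilde{\mathcal P}_k=(\Pi_L\mathcal R_k)\circ\rho$. Since $\mathcal R_k$ is invariant under conjugation, neither (3.2) nor $\widetilde{\mathcal P}_k$ depends on our normalization of $\rho$.

**Proposition 3.3.** *The elements of $\widetilde{\mathcal P}_k$ are real analytic, and the following hold.*

1. *Each $u\in\widetilde{\mathcal P}_k$ has a unique leading term: a polynomial $P$, homogeneous of degree $k$ or zero, such that $u=P\circ\nu+O((1+|x|)^{k-1})$. Every such $P$ occurs, and $P=0$ if and only if $u\in\widetilde{\mathcal P}_{k-1}$.*
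2. *One has $Lu\in\widetilde{\mathcal P}_{k-2}$, with leading term $\overline HP$.*

*In particular, $\dim\widetilde{\mathcal P}_k=\dim\mathrm{Pol}_k$, and $\widetilde{\mathcal P}_0$ consists of the constants.*

*Proof.* These functions are matrix coefficients of finite-dimensional representations, so they are analytic. Assertion (1) follows from (3.2), (2.3) and the surjectivity of $\nu$.

By (3.1), $L\Pi_L(P+WP)=\Pi_L(HP+EP)$. Moreover, $HP+EP\in\overline HP+\mathcal R_{k-3}$. This proves (2) for $u=\Pi_L(P+WP)\circ\rho$, which has leading term $P$. The general case follows from (1) by induction on $k$. ∎

### 3.3. Expansion of caloric functions

For $u\in\widetilde{\mathcal P}_k$ put
$$q_u(t,x)=\sum_i\frac{(-t)^i}{i!}L^iu(x).$$
This is a finite sum, and it is caloric on $\mathbb R\times G$. Let $\mathcal Q_k$ be the space of these functions. The next theorem is proved in Section 6.

**Theorem 3.4.** *Take $k\in\mathbb N$. There is $C>0$ such that, if $R\ge1$ and $u$ is caloric on $\mathcal C_R$ with $|u|\le1$, then some $q\in\mathcal Q_k$ satisfies*
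$$\sup_{\mathcal C_r}|u-q|\le C(r/R)^{k+1}\quad(1\le r\le R),\qquad \sup_{\mathcal C_r}|q|\le C(r/R)^k\quad(r\ge R).$$

**Corollary 3.5.** *One has $\mathcal P_k(L)=\widetilde{\mathcal P}_k$. Moreover, $e^{-tL}u=q_u(t,\cdot)\in\mathcal P_k(L)$ for $u\in\mathcal P_k(L)$.*

*Proof.* Clearly $\widetilde{\mathcal P}_k\subset\mathcal P_k(L)$. Take $u\in\mathcal P_k(L)$ and define $q_u$ by the same finite sum. Taylor's formula in $\mathscr S'(G)$ gives $q_u(t,\cdot)=e^{-tL}u$ for $t>0$.

By (2.1), $|q_u|\le CR^k$ on the part of $\mathcal C_R$ where $t>0$, for $R\ge1$. Since $q_u$ is a polynomial in $t$, the same holds on $\mathcal C_R$. Apply Theorem 3.4 and let $R\to\infty$. As $\mathcal Q_k$ is finite-dimensional, $q_u$ agrees on each $\mathcal C_r$ with an element of $\mathcal Q_k$. By analyticity, this element does not depend on $r$. ∎

**Corollary 3.6.** *Take $k\ge-1$ and $f\perp\mathcal P_k(L)$. For all $t>0$ and $y\in G$,*
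$$|e^{-tL}f(y)|\le C\,t^{-\frac{k+1}2}\gamma_t(y)\int_G|f(z)|(1+|z|)^{k+1}\,d\beta(z)+\operatorname*{ess\,sup}_{2|z|\ge\max(|y|,\sqrt t)}|f(z)|.\tag{3.3}$$
*If also $f\in\mathscr S(G)$, then for every $A>0$*
$$|e^{-tL}f(y)|\le C_{f,A}\,(1+\sqrt t)^{-Q_G-k-1}\Big(1+\frac{|y|}{1+\sqrt t}\Big)^{-A}.\tag{3.4}$$

*Proof.* Let $R=\sqrt t/2$. The function $u(s,z)=h_{t+s}(y^{-1}z)$ is caloric on $\mathcal C_R$ and bounded there by $C\gamma_t(y)$. If $R\ge1$ and $k\ge0$, let $P=q(0,\cdot)\in\mathcal P_k(L)$, with $q$ given by Theorem 3.4. Otherwise let $P=0$.

In both cases, the quantity
$$C\Big(\frac{1+|z|}{\sqrt t}\Big)^{k+1}\gamma_t(y)$$
bounds $|h_t(y^{-1}z)-P(z)|$ for $|z|<R$, and it bounds $|P(z)|$ for $|z|\ge R$. By (2.1), it also bounds $h_t(y^{-1}z)$ for $R\le|z|<|y|/2$. Since
$$e^{-tL}f(y)=\int_G f(z)\big(h_t(y^{-1}z)-P(z)\big)\,d\beta(z)$$
and $\int h_t\,d\beta=1$, we obtain (3.3). Estimate (3.4) follows from (3.3) for $t\ge1$, and from (2.1) for $t\le1$. ∎

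## 4. Atomic decomposition

From now on, $p\in(0,1]$ and
$$k=\lfloor Q_G(1/p-1)\rfloor.$$
We fix an integer $\ell>Q_*(1/p-1)$ and an exponent $q\in[2,\infty]$.

**Definition 4.1.** An *atom* on $B(x,r)$ is a function $a$ such that:

1. $a$ is concentrated in $B(x,r)$ and $\|a\|_q\le V(r)^{1/q-1/p}$;
2. $a\perp\mathcal P_k(L)$;
3. if $r\le r_0$, then $a(x\,\cdot)\perp\mathcal E_\ell$.

All our notions are left-invariant, so in the proofs we take $x=e$.

### 4.1. Molecules

Put $A=(Q_*+Q_G+k+\ell+2)/p$. We say that $f$ is *localized at scale $r$* if
$$\|f\|_2\le V(r)^{1/2-1/p},\qquad |f(y)|\le V(r)^{-1/p}(r/|y|)^A\quad\text{for }|y|\ge2r.$$
Then $\|f\|_1\le CV(r)^{1-1/p}$. For $r<1$ we also consider the condition
$$|e^{-tL}f(y)|\le V(r)^{-1/p}\Big(\frac r{\sqrt t}\Big)^{Q_*+\ell}\Big(1+\frac{|y|}{\sqrt t}\Big)^{-A}\qquad(r^2\le t\le1).\tag{4.1}$$

**Lemma 4.2.** *If $g$ is localized at scale $r<1$, then $r^{\max(|I|,\ell)}X_Ig$ satisfies (4.1), up to a constant depending on $I$.*

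*Proof.* By (2.1),
$$|e^{-tL}X_Ig(y)|\le Ct^{-|I|/2}\int_G|g(z)|\gamma_t(y^{-1}z)\,d\beta(z).$$
If $|y|\le4\sqrt t$, bound the integral by $\|g\|_1/V(\sqrt t)$. Otherwise split it at $|z|=|y|/2$. In both cases it is at most
$$CV(r)^{-1/p}(r/\sqrt t)^{Q_*}(1+|y|/\sqrt t)^{-A}.$$
Finally, $r^{\max(|I|,\ell)}t^{-|I|/2}\le(r/\sqrt t)^\ell$. ∎

**Lemma 4.3.** *Assume that $f$ is localized at scale $r$, that $f\perp\mathcal P_k(L)$, and that $f$ satisfies (4.1) if $r<1$. Then $\|f\|_{H^p_L}\le C$, with $C$ independent of $f$ and $r$.*

*Proof.* Hölder's inequality and the $L^2$ bound for $\mathcal M_L$ control the integral of $(\mathcal M_Lf)^p$ over $B(e,4r)$. So let $|y|\ge4r$.

Assume first that $r\ge1$. Then $\int|f|(1+|z|)^{k+1}\,d\beta\le CV(r)^{1-1/p}r^{k+1}$, and (3.3) gives
$$\mathcal M_Lf(y)\le CV(r)^{-1/p}(r/|y|)^{Q_G+k+1}.$$
This suffices, because $p(Q_G+k+1)>Q_G$.

Assume now that $r<1$. For $t\le r^2$, splitting the convolution at $|z|=|y|/2$ gives $|e^{-tL}f(y)|\le CV(r)^{-1/p}(r/|y|)^A$. Together with (4.1), this yields
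$$\sup_{t\le1}|e^{-tL}f(y)|\le CV(r)^{-1/p}(r/|y|)^{Q_*+\ell}(1+|y|)^{-(A-Q_*-\ell)}.$$
The $L^p$ quasi-norm of the right-hand side over $\{|y|\ge4r\}$ is bounded, because $p(Q_*+\ell)>Q_*$ and $pA>Q_G$.

Finally, (4.1) with $t=1$ gives $|e^{-L}f(y)|\le C(1+|y|)^{-A}$. Moreover $e^{-L}f\perp\mathcal P_k(L)$, by Corollary 3.5. Thus the case $r=1$ applies to $e^{-L}f$ and controls the supremum over $t>1$. ∎

### 4.2. The decomposition

**Theorem 4.4.** *A tempered distribution $f$ belongs to $H^p_L$ if and only if $f=\sum\lambda_ia_i$ in $\mathscr S'(G)$, where the $a_i$ are atoms and $(\lambda_i)\in\ell^p$. Moreover,*
$$\|f\|_{H^p_L}^p\asymp\inf\sum|\lambda_i|^p,$$
*the infimum being taken over all such decompositions.*

*Proof.* **Step I.** An atom $a$ on $B(e,r)$ is localized at scale $r$. If $r\le r_0$, apply Lemma 2.2(1) with $s=\sqrt t$ and $\varphi(z)=h_t(y^{-1}z)$. By (2.1),
$$|e^{-tL}a(y)|\le CV(r)^{1-1/p}(r/\sqrt t)^\ell\gamma_t(y)\qquad(r^2\le t\le1).$$
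For $r_0<r<1$ the same estimate is immediate. Hence (4.1) holds up to a constant, and Lemma 4.3 gives $\|a\|_{H^p_L}\le C$. This proves one implication.

Lemma 2.2(1) with $s=1$ also shows that $|\langle a,\varphi\rangle|\le C_\varphi$ for $\varphi\in\mathscr S(G)$, uniformly over all atoms. So atomic series converge absolutely in $\mathscr S'(G)$.

**Step II.** For the converse, we may take $q=\infty$. By Theorem 2.1, it suffices to decompose an $(L,M)$-atom $a=L^Mb$ on $B(e,r)$, where $2M>\max(k,\ell)$. Since $L^M\mathcal P_k(L)=\{0\}$, we have $a\perp\mathcal P_k(L)$. If $r>r_0$, then $a$ is already an atom.

If $r\le r_0$, we use a telescoping argument as in [TW]. Let $\mathcal F=\mathcal E_\ell+\mathcal P_k(L)|_{\mathbf U}$. Put $s_j=2^jr$, and choose $J$ with $r_0<s_J\le2r_0$. For $0\le j\le J$, let $a_j$ be the orthogonal projection of $a$ onto $\chi_{B(e,s_j)}\mathcal F$.

For $P\in\mathcal F$, Lemma 2.2(2) gives
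$$|\langle a,P\rangle|=|\langle b,L^MP\rangle|\le C2^{-2Mj}V(r)^{1-1/p}\Big(\frac1{V(s_j)}\int_{B(e,s_j)}|P|^2\,d\beta\Big)^{1/2}.$$
Choose $P=\overline{a_j}$ on $B(e,s_j)$, and use Lemma 2.2(2) again. We get
$$\|a_j\|_\infty\le C2^{-2Mj}\,\frac{V(r)^{1-1/p}}{V(s_j)}\le C2^{-j\varepsilon}V(s_j)^{-1/p},\qquad\varepsilon=2M-Q_*(1/p-1)>0.$$
Now write
$$a=(a-a_0)+\sum_{j<J}(a_j-a_{j+1})+a_J.$$
All the terms but the last are orthogonal to $\mathcal F$. The last one is orthogonal to $\mathcal P_k(L)$, and its ball has radius larger than $r_0$. Hence the terms are multiples of atoms, with coefficients $O(2^{-j\varepsilon})$. ∎

The next result shows that the moments at infinity are exactly the right ones, also when $Q_G(1/p-1)$ is an integer.

**Theorem 4.5.** *A function $f\in\mathscr S(G)$ belongs to $H^p_L$ if and only if $f\perp\mathcal P_k(L)$.*

*Proof.* If $f\perp\mathcal P_k(L)$, then (3.4) gives $\mathcal M_Lf\le C(1+|\cdot|)^{-Q_G-k-1}\in L^p$.

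Otherwise, let $j\le k$ be minimal such that $\langle f,P\rangle\ne0$ for some $P\in\mathcal P_j(L)$. Put $f_R=e^{-R^2L}f$ for $R\ge1$. Since $f\perp\mathcal P_{j-1}(L)$, estimate (3.4) gives
$$|f_R(y)|\le CR^{-Q_G-j}(1+|y|/R)^{-Q_G-j-1}.$$
Since $e^{-R^2L}P-P\in\mathcal P_{j-2}(L)$, we also have $\langle f_R,P\rangle=\langle f,P\rangle$.

Let $S_R=\{\varepsilon R\le|y|\le R/\varepsilon\}$. For large $R$, the complement of $S_R$ contributes $O(\varepsilon)$ to $\langle f_R,P\rangle$. Fixing $\varepsilon$ small, we obtain $\int_{S_R}|f_R|\,d\beta\ge cR^{-j}$. Consequently,
$$\int_{S_R}(\mathcal M_Lf)^p\,d\beta\ge\|f_R\|_\infty^{p-1}\int_{S_R}|f_R|\,d\beta\ge cR^{Q_G(1-p)-jp}\ge c.$$
Summing over infinitely many disjoint annuli $S_R$, we see that $f\notin H^p_L$. ∎

## 5. Dependence on the sub-Laplacian

### 5.1. Convolution operators

In this subsection, $L$ and $L'$ have the same horizontal space. For $\kappa\in\mathbb C\delta_e+\mathscr S(G)$ put
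$$T_\kappa f=f*\kappa,\qquad \pi(\kappa)P=\int_GP(\,\cdot\,x)\,d\kappa(x).$$
The operator $T_\kappa$ is continuous on $\mathscr S(G)$ and on $\mathscr S'(G)$, and $\langle T_\kappa f,P\rangle=\langle f,\pi(\kappa)P\rangle$.

**Theorem 5.1.** *The operator $T_\kappa$ maps $H^p_L$ into $H^p_{L'}$ if and only if $\pi(\kappa)\mathcal P_k(L')\subset\mathcal P_k(L)$. In this case it is bounded.*

*Proof.* Assume that $T_\kappa H^p_L\subset H^p_{L'}$, and take $P\in\mathcal P_k(L')$. By Theorem 4.5, $\langle f,\pi(\kappa)P\rangle=0$ for every Schwartz function $f\perp\mathcal P_k(L)$. Since $\mathcal P_k(L)$ is finite-dimensional, it contains $\pi(\kappa)P$.

Conversely, write $\kappa=c\delta_e+\psi$. Let $a=L^Mb$ be an $(L,M)$-atom on $B(e,r)$, with $M$ large. By Theorem 2.1, it suffices to bound $\|T_\kappa a\|_{H^p_{L'}}$. We check the hypotheses of Lemma 4.3 for $L'$, up to constants.

The assumption gives $T_\kappa a\perp\mathcal P_k(L')$. If $r\ge1$, then $T_\kappa a$ is localized at scale $r$, by the rapid decay of $\psi$. If $r<1$, moving $L^M$ onto $\psi$ gives
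$$|(a*\psi)(y)|\le Cr^{2M}V(r)^{1-1/p}(1+|y|)^{-A}.$$
Hence $r^{-\ell}a*\psi$ is localized at scale $r$, provided that $2M\ge A+\ell$. Furthermore, $a$ is a linear combination of the functions $r^{2M}X'_I(r^{-2M}b)$ with $|I|=2M$, and both $a$ and $r^{-2M}b$ are localized at scale $r$. Thus $T_\kappa a$ is localized at scale $r$, and it satisfies (4.1) by Lemma 4.2. ∎

**Corollary 5.2.** *The following conditions are equivalent:*

1. *$H^p_L\subset H^p_{L'}$;*
2. *$H^p_L=H^p_{L'}$, with equivalent quasi-norms;*
3. *$\mathcal P_k(L)=\mathcal P_k(L')$;*
4. *$L'\mathcal P_k(L)\subset\mathcal P_k(L)$.*

*Proof.* The spaces in (3) have the same dimension. So Theorem 5.1 with $\kappa=\delta_e$ shows that (1), (2) and (3) are equivalent. Clearly (3) implies (4).

Assume (4), and take $u\in\mathcal P_j(L)$ with $j\le k$. By (3.2), $u=f\circ\rho$ with $f\in\mathrm{Pol}_j+\mathcal R_{j-1}$. Thus $L'f\in\mathcal R_{j-1}$, and so $L'u\in\mathcal P_{j-1}(L)$. It follows that $L'$ is nilpotent on $\mathcal P_k(L)$. Hence $\mathcal P_k(L)\subset\mathcal P_k(L')$, which gives (3). ∎

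Note that condition (4) is linear in $L'$.

**Theorem 5.3.** *Take $p_0\in(0,1]$. There is an invertible element $\kappa$ of the algebra $\mathbb C\delta_e+\mathscr S(G)$, with $\kappa-\delta_e\in\mathscr S(G)$, such that $T_\kappa$ is an isomorphism of $H^p_L$ onto $H^p_{L'}$ for every $p\in[p_0,1]$.*

*Proof.* Let $k_0$ correspond to $p_0$. Choose a finite-dimensional right-invariant subspace $\mathcal V\subset\mathcal R_{k_0}$ containing $\Pi_L\mathcal R_{k_0}$ and $\Pi_{L'}\mathcal R_{k_0}$. Let $\pi$ denote the representation of $G$ on $\mathcal V$ by right translations, and let $\mathcal A$ be the algebra spanned by $\pi(G)$.

The algebra $\mathcal A$ contains the restrictions of $L$ and $L'$. Hence it contains the restrictions $\Pi$ and $\Pi'$ of $\Pi_L$ and $\Pi_{L'}$. Put
$$S=\Pi\Pi'+(1-\Pi)(1-\Pi'),\qquad\text{so that}\qquad S\Pi'=\Pi S.$$
By (3.2), $\Pi$ and $\Pi'$ induce the same projection on each quotient of the filtration $(\mathcal V\cap\mathcal R_j)$. So $S$ is unipotent, and $\log S\in\mathcal A$. Moreover, $S$ maps $\Pi_{L'}\mathcal R_j$ onto $\Pi_L\mathcal R_j$ for every $j\le k_0$.

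The subspace $\pi(C_c^\infty(G))$ is dense in $\mathcal A$, and is therefore equal to $\mathcal A$. Choose $\psi\in C_c^\infty(G)$ with $\pi(\psi)=\log S$, and define
$$\kappa_\pm=\delta_e+\sum_{i\ge1}\frac{(\pm\psi)^{*i}}{i!}.$$
The function $\psi^{*i}$ is supported in $B(e,Ci)$, and $\|X_I\psi^{*i}\|_\infty\le\|\psi\|_1^{i-1}\|X_I\psi\|_\infty$. So both series converge in $\mathscr S(G)$. We have $\kappa_+*\kappa_-=\kappa_-*\kappa_+=\delta_e$ and $\pi(\kappa_\pm)=S^{\pm1}$. Theorem 5.1, applied to $\kappa_+$ and to $\kappa_-$, completes the proof. ∎

### 5.2. The critical exponent

We first describe the spaces in the range where $k=1$. Recall the point $v_L$ of Lemma 3.2, computed with one fixed $\rho$.

**Theorem 5.4.** *Assume that $\frac{Q_G}{Q_G+2}<p\le\frac{Q_G}{Q_G+1}$. If $L$ and $L'$ have the same horizontal space, then $H^p_L=H^p_{L'}$ if and only if $v_L=v_{L'}$. Every point of $\mathfrak a/\mathfrak a^K$ equals $v_L$ for some Laplacian $L$.*

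*Proof.* Take $v\in v_L$ and $v'\in v_{L'}$. The constant $1$ and the coordinates of $F_v$ are linearly independent elements of $\mathcal P_1(L)$. By Proposition 3.3, they form a basis.

The function $F_v-F_{v'}=\sigma(\cdot)(v-v')$ is bounded, and the bounded elements of $\mathcal P_1(L)$ are constant. Hence $\mathcal P_1(L)=\mathcal P_1(L')$ if and only if $v-v'\in\mathfrak a^K$. The first assertion now follows from Corollary 5.2.

For $h\in G$ put $L^h=-\sum(\operatorname{Ad}(h)X_j)^2$. Since $F_v(xh)=F_{h\cdot v}(x)$, we have $(L^hF_{h\cdot v})(x)=(LF_v)(xh)$. Thus $v_{L^h}=h\cdot v_L$. The second assertion follows, because $G$ is transitive on $\mathfrak a$. ∎

**Theorem 5.5.** *Take $p\in(0,1]$ and a sub-Laplacian $L$. The following conditions are equivalent:*

1. *either $p>Q_G/(Q_G+1)$ or $G$ is compact-by-nilpotent;*
2. *any two sub-Laplacians with the same horizontal space define the same $H^p$;*
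3. *$H^p_L*C_c^\infty(G)\subset H^p_L$;*
4. *$\|X_jL^{-1/2}f\|_{H^p_L}\le C\|f\|_{H^p_L}$ for every $j$ and every $f\in L^2\cap H^p_L$.*

*If they fail, the Laplacians on $G$ define a continuum of distinct spaces $H^p$.*

*Proof.* **Step I.** Assume (1). Then either $k=0$, and $\mathcal P_k(L)$ consists of the constants, or we may take $K$ trivial, and $\mathcal P_k(L)=\mathrm{Pol}_k\circ\nu$. In both cases, $\mathcal P_k(L)$ is right-invariant and independent of $L$. So (2) and (3) follow from Theorem 5.1.

For (4), consider the truncations
$$R_\varepsilon=\frac1{\Gamma(1/2)}\int_\varepsilon^{1/\varepsilon}X_je^{-tL}\,\frac{dt}{\sqrt t}.$$
They have Schwartz kernels, they are contractions of $L^2$, and they converge strongly to $X_jL^{-1/2}$. By Section 2.2, it suffices to bound $\|R_\varepsilon a\|_{H^p_L}$ uniformly in $\varepsilon$, where $a=L^Mb$ is an $(L,M)$-atom on $B(e,r)$ and $M$ is large. We check the hypotheses of Lemma 4.3, up to constants.

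For $P\in\mathcal P_k(L)$ we have $X_jP\in\mathcal P_k(L)$, so
$$\langle X_je^{-tL}a,P\rangle=-\langle e^{-tL}b,L^MX_jP\rangle=0.$$
Thus $R_\varepsilon a\perp\mathcal P_k(L)$. For $|y|\ge2r$, (2.1) gives
$$|R_\varepsilon a(y)|\le C\|b\|_1\int_0^\infty t^{-M-1}\gamma_t(y)\,dt\le CV(r)^{-1/p}(r/|y|)^{2M}.$$
Hence $R_\varepsilon a$ is localized at scale $r$.

Next, write $R_\varepsilon a=X_jL^\ell g$, where
$$g=\frac1{\Gamma(1/2)}\int_\varepsilon^{1/\varepsilon}L^{M-\ell}e^{-tL}b\,\frac{dt}{\sqrt t}.$$
The spectral theorem gives
$$\|g\|_2\le\|L^{M-\ell}b\|_2^{1/2}\|L^{M-\ell-1}b\|_2^{1/2}\le r^{2\ell+1}V(r)^{1/2-1/p}.$$
As above, $|g(y)|\le Cr^{2\ell+1}V(r)^{-1/p}(r/|y|)^{2(M-\ell)-1}$ for $|y|\ge2r$. So $r^{-2\ell-1}g$ is localized at scale $r$, and Lemma 4.2 gives (4.1) when $r<1$. This proves (4).

**Step II.** Assume that (1) fails. Then $k\ge1$ and $K$ is non-trivial. An automorphism of $\mathfrak n$ which acts trivially on $\mathfrak a$ is unipotent. Since $K$ is compact, it follows that $\mathfrak a^K\ne\mathfrak a$.

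By the proof of Theorem 5.4, the Laplacians give a continuum of distinct spaces $\mathcal P_1$, and hence of distinct spaces $\mathcal P_k$. By Corollary 5.2, (2) fails and the last assertion holds.

Take $v\in v_L$. By Lemma 3.2, some $\bar y_j+\xi_jv$ is not fixed by $K$. So there is a coordinate $P\in\mathcal P_1(L)$ of $F_v$ such that $X_jP$ is bounded and not constant. In particular,
$$X_jP\notin\mathcal P_{k+1}(L).$$
If (3) held, Theorem 5.1 would give $\pi(\psi)P\in\mathcal P_k(L)$ for every $\psi\in C_c^\infty(G)$. Since $X_jP$ is a locally uniform limit of such functions, this is impossible.

Finally, choose $\varphi\in C_c^\infty(G)$ with $\varphi\perp\mathcal P_{k+1}(L)$ and $\langle\varphi,X_jP\rangle\ne0$. Put
$$f=L^{1/2}\varphi=\frac1{\Gamma(1/2)}\int_0^\infty e^{-tL}L\varphi\,\frac{dt}{\sqrt t}.$$
Since $L\varphi\perp\mathcal P_{k+1}(L)$, estimate (3.4) gives
$$\mathcal M_Lf(y)\le C\int_0^\infty(1+\sqrt t+|y|)^{-Q_G-k-2}\,\frac{dt}{\sqrt t}\le C(1+|y|)^{-Q_G-k-1}.$$
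Thus $f\in L^2\cap H^p_L$. However, $X_jL^{-1/2}f=X_j\varphi$ is not orthogonal to $P$. By Theorem 4.5 it does not belong to $H^p_L$, so (4) fails. ∎

**Example 5.6.** Further distinctions can appear as $p$ decreases. Let $G=\mathbb R^2\rtimes SO(2)$, with coordinates $(x_1,x_2,\theta)$, so that $Q_G=2$. For $\alpha,\alpha'>0$ consider
$$L=-\partial_\theta^2-\alpha(\cos\theta\,\partial_1+\sin\theta\,\partial_2)^2-\alpha'(-\sin\theta\,\partial_1+\cos\theta\,\partial_2)^2.$$
Here $\mathcal P_1(L)$ is spanned by $1,x_1,x_2$. So these Laplacians all define the same $H^p$ for $p>1/2$. On the other hand,
$$L\Big(x_1^2+\frac{\alpha-\alpha'}4\cos2\theta\Big)=-(\alpha+\alpha'),$$
so $\mathcal P_2(L)$ determines $\alpha-\alpha'$. Two operators with the same value of $\alpha-\alpha'$ differ by a multiple of $\partial_1^2+\partial_2^2$, which preserves every $\mathcal P_k(L)$. By Corollary 5.2, for each $p\le1/2$ the space $H^p_L$ determines, and is determined by, the number $\alpha-\alpha'$.

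## 6. Proof of Theorem 3.4

Recall that $0\in v_L$. Put $\Psi_R(t,x)=(t/R^2,\delta_{1/R}\nu(x))$. By (2.3), we may fix $\varepsilon>0$ such that
$$\Omega=\{(t,y):|t|\le\varepsilon^2,\ \|y\|\le\varepsilon\}$$
satisfies $\Psi_R^{-1}(\Omega)\subset\mathcal C_{R/2}$ for all large $R$.

**Step I.** For a polynomial $P$ on $N$, put $\bar q_P=\sum_i(-t)^i\overline H^iP/i!$. If $u\in\widetilde{\mathcal P}_j$ has leading term $P$, Proposition 3.3 gives
$$R^{-j}q_u=\bar q_P\circ\Psi_R+O(1/R)\quad\text{on }\mathcal C_R.\tag{6.1}$$
Choose a basis $(u_\alpha)$ of $\widetilde{\mathcal P}_{k+1}$, with $u_\alpha\in\widetilde{\mathcal P}_{j_\alpha}$, whose leading terms are linearly independent. Then
$$\sup_{\mathcal C_R}\Big|\sum_\alpha c_\alpha q_{u_\alpha}\Big|\asymp\sum_\alpha|c_\alpha|R^{j_\alpha}\qquad(R\ge1).\tag{6.2}$$
For large $R$, this follows from (6.1) and the inclusion $\Omega\subset\Psi_R(\mathcal C_R)$. For bounded $R$, it follows from analyticity.

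**Step II.** We claim that there are $\theta\in(0,1/2)$ and $R_0\ge1/\theta$ with the following property. If $R\ge R_0$ and $u$ is bounded and caloric on $\mathcal C_R$, then some $q\in\mathcal Q_{k+1}$ satisfies
$$\sup_{\mathcal C_{\theta R}}|u-q|\le\theta^{k+3/2}\sup_{\mathcal C_R}|u|.\tag{6.3}$$

We first choose $\theta$. The operator $\partial_t+\overline H$ is hypoelliptic, by Hörmander's theorem. So there is $C_1$ such that every solution $\bar u$ on $\Omega$ with $|\bar u|\le1$ satisfies
$$|\bar u-\bar q|\le C_1(|t|^{1/2}+\|y\|)^{k+2}\quad\text{on }\Omega.$$
Here $\bar q$ is the Taylor polynomial of $\bar u$ at the origin, of weighted degree $\le k+1$, where $t$ has weight $2$. By homogeneity, $\bar q$ is again a solution. Hence $\bar q=\sum_{j\le k+1}\bar q_{P_j}$, with $P_j$ homogeneous of degree $j$.

By (2.3), there is $C_2$ such that $|t|^{1/2}+\|y\|\le C_2\theta$ on $\Psi_R(\mathcal C_{\theta R})$ whenever $\theta R\ge1$. Fix $\theta$ so small that $C_2\theta\le\varepsilon$ and $C_1(C_2\theta)^{k+2}\le\frac12\theta^{k+3/2}$.

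Suppose that no $R_0$ works. Then (6.3) fails for some $R_i\to\infty$ and some caloric functions $u_i$ on $\mathcal C_{R_i}$ with $\sup|u_i|=1$. Write $\Psi_i=\Psi_{R_i}$.

The rescaled products on $N$ are uniformly Lipschitz on compact sets. So (2.2) and (2.3) give, for some $\eta'>0$,
$$|u_i(\zeta)-u_i(\zeta')|\le C\big(|\Psi_i(\zeta)-\Psi_i(\zeta')|+1/R_i\big)^{\eta'}\qquad(\zeta,\zeta'\in\Psi_i^{-1}(\Omega)).$$
The maps $\Psi_i$ are onto. By the Arzelà–Ascoli argument, after passing to a subsequence there is a continuous $\bar u$ on $\Omega$, with $|\bar u|\le1$, such that
$$\sup_{\Psi_i^{-1}(\Omega)}|u_i-\bar u\circ\Psi_i|\to0.$$

Take a smooth $\varphi$ with compact support in the interior of $\Omega$. Put $\varphi_i(t,y)=\varphi(t/R_i^2,\delta_{1/R_i}y)$, and test the equation for $u_i$ against $(\varphi_i+W\varphi_i)\circ\rho$. By (3.1),
$$R_i^2(-\partial_t+L)\big[(\varphi_i+W\varphi_i)\circ\rho\big]=\big[(-\partial_t+\overline H)\varphi\big]\circ\Psi_i+O(1/R_i),$$
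and the left-hand side is supported in $\Psi_i^{-1}(\Omega)$. The image of $dt\otimes\beta$ under $\Psi_i$ is $cR_i^{Q_G+2}$ times Lebesgue measure. Passing to the limit, we get $\int\bar u\,(-\partial_t+\overline H)\varphi=0$. So $\bar u$ solves $(\partial_t+\overline H)\bar u=0$.

Let $\bar q$ and $P_j$ be as above. Choose $w_j\in\widetilde{\mathcal P}_j$ with leading term $P_j$, and put $q_i=\sum_jR_i^{-j}q_{w_j}\in\mathcal Q_{k+1}$. By (6.1),
$$\limsup_i\ \sup_{\mathcal C_{\theta R_i}}|u_i-q_i|\le\tfrac12\theta^{k+3/2}.$$
This contradicts the choice of the $u_i$, and proves the claim.

**Step III.** Let $u$ be as in the theorem. If $R<R_0$, take $q=0$. Otherwise put $R_{(i)}=\theta^iR$, and let $n$ be the first index with $R_{(n)}<R_0$. Note that $R_{(n)}\ge1$.

Start from $q_0=0$ and apply (6.3) to the caloric functions $u-q_i$. We obtain $q_i\in\mathcal Q_{k+1}$ such that
$$\sup_{\mathcal C_{R_{(i)}}}|u-q_i|\le\theta^{i(k+3/2)}\qquad(0\le i\le n).$$
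By (6.2), for $r\ge R_{(i+1)}$,
$$\sup_{\mathcal C_r}|q_{i+1}-q_i|\le C(r/R_{(i)})^{k+1}\theta^{i(k+3/2)}=C\theta^{i/2}(r/R)^{k+1}.$$
Summing these estimates gives
$$\sup_{\mathcal C_r}|u-q_n|\le C(r/R)^{k+1},$$
first for $r=R_{(i)}$ and then for all $r\in[1,R]$.

In particular, $q_n$ is bounded by a constant on $\mathcal C_R$. By (6.2), its coefficients satisfy $|c_\alpha|\le CR^{-j_\alpha}$. Let $q\in\mathcal Q_k$ be obtained from $q_n$ by deleting the terms with $j_\alpha=k+1$. For $r\ge1$, the deleted terms are $O((r/R)^{k+1})$ on $\mathcal C_r$. For $r\ge R$, the remaining terms are $O((r/R)^k)$ on $\mathcal C_r$. Both estimates of the theorem follow. ∎
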